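\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts,geometry,enumitem}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\nor}{\mathrm{normal}}
\newcommand{\homo}{\mathrm{homothetic}}

\title{The size of the representative consumer's Pareto inconsistency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A consumer who generates market demand exactly may welcome a change that hurts every member of the population. We determine how large this error can be. If relative prices change by a factor $L$, the income needed by every individual can exceed the income needed by the representative consumer by any factor below the trivial bound $L$. For the doubling of a price, the worst case is thus $100\%$, compared with $56\%$ in Jerison's example. More generally, any ordered family of price indices can be approximated by the cost-of-living indices of a population and its representative, even if their demands are almost identical. With normal goods, the worst-case error has order $(L-1)^2/L$, and we find the sharp constant as $L\to1$. With homothetic market demand, we find the exact exponent at which the error grows.
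\end{abstract}

\section{Introduction}

Applied welfare analysis usually starts from market demand. The analyst finds a single consumer who generates this demand and asks how much income she needs to make up for a change in prices. One would hope that she at least agrees with the population whenever the population is unanimous. \citet{jerison1984} and \citet{dow1988} showed that she need not: her utility can rise while everyone else's falls. This \emph{Pareto inconsistency} is prominent in the critique of representative agents by \citet{kirman1992}. The early examples, however, did not establish its magnitude. As \citet{jerison2006} put it,
\begin{quote}
\emph{``It is not clear from the literature how serious a defect this can be.''}
\end{quote}
He showed that it can be substantial. In his example, one price doubles, and the actual consumers need $56\%$ more income than their representative does. To our knowledge, this is the largest inconsistency reported for such a change, and the worst case has remained unknown.

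We find the worst case, for any number of goods and consumers and any fixed income shares. We then ask how much is gained from two standard assumptions, normal goods and homothetic market demand.

\medskip

Our approach describes a consumer by her logarithmic expenditure functions, one for each utility level. Aggregation averages the price gradients of these functions \emph{at a common income}. Welfare, in contrast, is read along each consumer's \emph{own} indifference surface. Once the surfaces of different individuals have separated, each of them can be steered independently. The other individuals offset the effect on market demand at budgets that do not lie on their own surfaces.

Let $L$ be the factor by which relative prices change. The inconsistency ratio is the factor by which the representative consumer's compensating income falls short of, or exceeds, those of all individuals. It never exceeds $L$. Our results are as follows.

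\begin{enumerate}[label=(\roman*)]
\item \emph{Unrestricted preferences.} The supremum of the ratio is exactly $L$. In fact, the compensating incomes of the individuals and of their representative can approximate any numbers within the trivial bounds. The same is true of entire cost-of-living indices, provided that they are ordered. The individuals can be chosen to have identical budget shares outside an arbitrarily small neighborhood of the initial budget.

\item \emph{Normal goods.} The worst-case ratio is $1+\Theta\big((L-1)^2/L\big)$. For small price changes, it equals $1+(\nu/8+o(1))(\ln L)^2$, where $\nu\le 1/4$ is an explicit function of the income shares. For the doubling of a price, it is below $1.022$. Normality thus gives a strong guarantee for moderate changes. For large changes, it improves the trivial bound by only a constant factor.

\item \emph{Homothetic market demand.} If the largest income share is $\theta^*$, the worst-case ratio is $L^{1-\theta^*-o(1)}$ as $L\to\infty$. This exponent is reached even if market demand is exactly Cobb-Douglas and all goods are normal for everyone.
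\end{enumerate}

The answer in (i) is exact for every $L$. Those in (ii) and (iii) are sharp in the asymptotic senses stated; we do not find the exact worst case at a given $L$ under these two restrictions.

\subsection{Related literature}

Classical aggregation theory identifies cases where the representative consumer is a reliable guide to welfare. These include parallel linear Engel curves \citep{gorman1953}, optimally redistributed income \citep{samuelson1956}, and homothetic individuals with fixed income shares \citep{eisenberg1961,chipman1979}. In the last case, \citet{sandomirskiy2024} show that the aggregate logarithmic expenditure function is the income-weighted average of the individual ones. We use their identity as a benchmark, and we use the convexity of the set of logarithmic expenditure functions to smooth and interpolate price indices.

\citet{dow1988} and \citet{jerison1994} study when a representative consumer has a welfare interpretation. The closest paper to ours is \citet{jerison2006}, from which we take the measure of inconsistency. Jerison also points out that an inconsistency as large as his requires unusual demand behavior, and that homotheticity or normality limits it. We claim no novelty for this qualitative point or for the elementary necessary conditions in Theorem~\ref{th_homothetic}.\footnote{Our account of Jerison's two discussion papers rests on the abstract of the later one and on \citet{kirman1992}.} Our contribution is the determination of the worst cases.

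Theorem~\ref{th_anything} is in the spirit of the results of \citet{sonnenschein1973}, \citet{mantel1974}, and \citet{debreu1974}. There, individual rationality imposes almost no structure on aggregate excess demand. Here, aggregate demand is perfectly rational, but the welfare conclusions drawn from it need not carry over to any individual.

Computing compensation from a differential equation is standard \citep{hurwicz1971,hausman1981}. So is bounding it through income effects \citep{willig1976,hausman2016}. Our proofs combine these tools with the requirement that the population be unanimous.

\section{Preliminaries}\label{sec_prelim}

\paragraph{Notation.} There are $n\ge2$ goods and $m\ge2$ individuals with fixed income shares $\theta_k>0$, $\sum_{k=1}^m\theta_k=1$. We write $\one=(1,\ldots,1)$, $z^+=\max\{z,0\}$, and $\theta(S)=\sum_{k\in S}\theta_k$. Smooth means infinitely differentiable.

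\paragraph{Consumers and economies.} A \emph{consumer} has a continuous, quasi-concave, locally non-satiated utility function on $\R^n_+$, and a single-valued demand at all prices $\p\in\R^n_{++}$ and incomes $w>0$.

If individual $k$ has utility $U_k$ and demand $\x_k$, we work with her rescaled demand $d_k(\p,w)=\x_k(\p,\theta_kw)/\theta_k$. This is the demand of a consumer with utility $U_k(\theta_k\x)$, and every consumer arises in this way. After rescaling, $w$ always denotes aggregate income.

\begin{definition}
An economy is a list of consumers $k=0,1,\ldots,m$ such that
\[
d_0(\p,w)=\sum_{k=1}^m\theta_k\, d_k(\p,w)\qquad\text{for all }\p\in\R^n_{++},\ w>0.
\]
Consumer $0$ is the representative consumer. Goods are normal if every coordinate of every $d_k$ is non-decreasing in $w$.
\end{definition}

\paragraph{Cost-of-living indices.} Choose units so that the initial budget is $(\p,w)=(\one,1)$. The \emph{cost-of-living index} $I_k(\p)$ is the least income at which consumer $k$, facing prices $\p$, is as well off as initially. She strictly prefers $(\p,w)$ to the initial budget if $w>I_k(\p)$, and has the opposite strict preference if $w<I_k(\p)$.

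Call a function $P$ on $\R^n_{++}$ a \emph{price index} if it is positive, concave, homogeneous of degree one, and $P(\one)=1$. Such a function is non-decreasing, so $\min_ip_i\le P(\p)\le\max_ip_i$. By standard duality \citep[Chapter~3]{mwg1995}, each $I_k$ is a continuously differentiable price index, and
\begin{equation}\label{eq_shephard}
\nabla I_k(\p)=d_k\big(\p,I_k(\p)\big).
\end{equation}

\begin{definition}
The inconsistency ratio of an economy at prices $\p$ is
\[
\rho(\p)=\max\left\{\frac{\min_{k\ge1}I_k(\p)}{I_0(\p)},\ \frac{I_0(\p)}{\max_{k\ge1}I_k(\p)}\right\}.
\]
\end{definition}

We have $\rho(\p)>1$ exactly when there is an income $w$ such that the representative consumer strictly ranks $(\p,w)$ and $(\one,1)$ in one way, and all individuals strictly rank them in the other.

The size of the price change is $L=\max_ip_i/\min_ip_i$, and we assume $L>1$. Clearly $\rho(\p)\le L$. Let $R(L)$ be the supremum of $\rho(\p)$ over all economies and all price changes of size $L$. Define $R_\nor(L)$ and $R_\homo(L)$ in the same way for economies with normal goods and with a homothetic representative consumer.

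\paragraph{Logarithmic expenditure functions.} We build consumers from the dual side. A smooth function $f(\p,r)$ on $\R^n_{++}\times\R$ is \emph{admissible} if it is concave in $\p$, satisfies $f(\lambda\p,r)=f(\p,r)+\ln\lambda$ for $\lambda>0$, and $\partial_rf$ lies between two positive constants. It is \emph{regular} if, in addition, its Hessian in $\p$ is negative definite.

\begin{lemma}\label{lm_dual}
Let $f$ be admissible, and define $v=v(\p,w)$ by $f(\p,v)=\ln w$. There is a consumer whose demand is $w\,\nabla_\p f(\p,v)$. If $f(\one,0)=0$, her cost-of-living index satisfies $\ln I(\p)=f(\p,0)$.
\end{lemma}

We identify this consumer with $f$. Lemma~\ref{lm_dual} and Lemma~\ref{lm_two} below are versions of standard facts, proved in Appendix~\ref{app_duality}.

\begin{example}[homothetic individuals]\label{ex_homothetic}
Let $f_k(\p,r)=r+\ln I_k(\p)$ for $k\ge1$. Demand is linear in $\nabla_\p f$, so the representative consumer has $\ln I_0=\sum_k\theta_k\ln I_k$ \citep[Theorem~1]{sandomirskiy2024}. Her index lies between the individual ones, and $\rho\le1$.
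\end{example}

\paragraph{Two goods.} For $n=2$, put $t=\ln(p_1/p_2)$ and $y=\ln(w/p_2)$, and let $s(t,y)$ be the budget share of the first good. Both goods are normal if and only if
\begin{equation}\label{eq_normal}
-s\le\partial_ys\le1-s.
\end{equation}

\begin{lemma}\label{lm_two}
Let $s\colon\R^2\to(0,1)$ be smooth, let $\partial_ys$ have compact support, and assume
\begin{equation}\label{eq_slutsky}
\partial_ts+s\,\partial_ys\le s(1-s).
\end{equation}
Then $s$ is the budget share of an admissible consumer. Her index satisfies $\ln I(L,1)=y(\ln L)$, where $y'=s(t,y)$ and $y(0)=0$.
\end{lemma}

A two-good economy is also an $n$-good economy in which nobody buys the other goods. Hence lower bounds on $R_\nor$ and $R_\homo$ need only be proved for $n=2$.

\paragraph{Reduction to one relative price.} For upper bounds, we move from $\one$ to $\p$ along a segment. Since $\rho$ is invariant to scaling $\p$, let $\min_ip_i=1$ and $\max_ip_i=L$. Put $\mathbf b=(\p-\one)/(L-1)$ and $\mathbf a=\one-\mathbf b$. Both vectors are non-negative. For $q\in[1,L]$, define
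\[
Y_k(q)=I_k(\mathbf a+q\mathbf b),\qquad X_k(q,w)=\big\langle\mathbf b,\,d_k(\mathbf a+q\mathbf b,w)\big\rangle .
\]
The function $Y_k$ is concave and non-decreasing, with $Y_k(1)=1$, $Y_k(q)\le q$, and $Y_k(L)=I_k(\p)$. By~\eqref{eq_shephard} and the budget identity $\langle\mathbf a,d_k\rangle+qX_k=w$,
\begin{equation}\label{eq_path}
Y_k'(q)=X_k\big(q,Y_k(q)\big),\qquad 0\le X_k(q,w)\le \frac wq,\qquad X_0=\sum_{k=1}^m\theta_kX_k .
\end{equation}

\section{Unrestricted preferences}\label{sec_general}

Our first result shows that nothing like the averaging identity of Example~\ref{ex_homothetic} survives without homotheticity.

\begin{theorem}\label{th_anything}
Let $P_0,P_1,\ldots,P_m$ be price indices, any two of which are ordered pointwise. For every compact $Q\subset\R^n_{++}$ and every $\eta>0$, there is an economy of regular consumers such that
\[
\big|\ln I_k(\p)-\ln P_k(\p)\big|\le\eta\qquad\text{for all }\p\in Q\text{ and }k=0,1,\ldots,m.
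\]
Moreover, the budget shares of all $m+1$ consumers differ by at most $\eta$ at every budget, and they coincide whenever $\|\p/w-\one\|>\eta$.
\end{theorem}

The representative consumer's index can occupy any position in the order, including the first and the last.

\begin{corollary}\label{cor_cube}
Fix $\p$. The closure of the set of vectors $\big(I_0(\p),\ldots,I_m(\p)\big)$ arising in economies is the whole cube $[\min_ip_i,\max_ip_i]^{m+1}$. In particular, $R(L)=L$.
\end{corollary}

\begin{proof}
Every such vector lies in the cube. Conversely, let $j$ be a good with the highest price in $\p$. The price indices $P_k(\mathbf q)=(1-\lambda_k)\min_iq_i+\lambda_kq_j$ with $\lambda_k\in[0,1]$ are ordered. Their values at $\p$ range over the cube, so Theorem~\ref{th_anything} applies. Taking $\lambda_0=0$ and $\lambda_k=1$ for $k\geq1$ gives $R(L)=L$.
\end{proof}

For example, suppose one price doubles. The representative consumer may be content with a $1\%$ rise in income while every individual needs $99\%$.

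We prove Theorem~\ref{th_anything} in two steps. The first produces a small inconsistency without changing market demand. The second amplifies it.

\subsection{Decomposing a given consumer}

Measure the distance of relative prices from the initial ones by
\[
\tau(\p)=\ln\Big(\frac1n\sum_ip_i\Big)-\frac1n\sum_i\ln p_i .
\]
This function is smooth, non-negative, and homogeneous of degree zero. It vanishes only on multiples of $\one$, and its sublevel sets are compact up to scaling. For $\bar\tau,\bar r>0$, let $K=\{(\p,r):\tau(\p)\le\bar\tau,\ |r|\le\bar r\}$.

\begin{proposition}\label{prop_local}
Let $f$ be admissible, with $f(\one,0)=0$ and with Hessian in $\p$ negative definite on $K$. Fix $\kappa>0$. There is $\bar\varepsilon>0$, depending on $f$ only through its restriction to $K$, with the following property. For all $\varepsilon_1,\ldots,\varepsilon_m\in[-\bar\varepsilon,\bar\varepsilon]$, there is an economy with representative consumer $f$ in which, for every $k\ge1$:
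\begin{enumerate}[label=(\alph*)]
\item $\ln I_k(\p)=f\big(\p,\gamma_k(\tau(\p))\big)$, where $|\gamma_k|\le\bar r$ and $\gamma_k(\tau)=\varepsilon_k$ for $\tau\ge\bar\tau$;
\item the budget shares of consumers $k$ and $0$ coincide if $(\p,v(\p,w))\notin K$. At all budgets, these shares and their derivatives in $\ln w$ differ by at most $\kappa$.
\end{enumerate}
If $f$ is regular, so are the individuals.
\end{proposition}

\begin{proof}
\emph{Step 1: a family of consumers in which demand is affine.}
Let $g(\tau,r)$ be smooth with compact support in $(0,\bar\tau)\times(-\bar r,\bar r)$. Let $\Phi$ be its flow, so that $\partial_\tau\Phi=g(\tau,\Phi)$ and $\Phi(0,r)=r$. Define
\[
f^g(\p,r)=f\big(\p,\Phi(\tau(\p),r)\big).
\]
This function has the required homogeneity, and $f^g(\one,0)=0$. The derivative $\partial_r\Phi=\exp\int_0^\tau\partial_rg$ lies between two positive constants, and hence so does $\partial_rf^g$.

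Consider the Hessian of $f^g$ in $\p$. If $(\tau(\p),\Phi)$ is outside the support of $g$, it equals the Hessian of $f$ at $(\p,\Phi)$. Otherwise $(\p,\Phi)\in K$, and the two Hessians differ by terms containing a factor $\partial_\tau\Phi=g$ or $\partial_\tau^2\Phi=\partial_\tau g+g\,\partial_rg$. The set $K$ is compact up to scaling. Hence there is $\kappa'>0$, depending on $f$ only through $f|_K$, such that the Hessian remains negative definite there whenever $\|g\|_{C^1}\le\kappa'$. For such $g$, the function $f^g$ is admissible, and it is regular if $f$ is.

At a budget $(\p,w)$, the utility level $r$ of consumer $f^g$ satisfies $\Phi(\tau(\p),r)=v$, where $v=v(\p,w)$ is the utility level of $f$. By Lemma~\ref{lm_dual}, her demand is
\begin{equation}\label{eq_affine}
d^g(\p,w)=d_0(\p,w)+g\big(\tau(\p),v\big)\cdot w\,\partial_rf(\p,v)\,\nabla\tau(\p).
\end{equation}
After decreasing $\kappa'$, this gives (b). Formula~\eqref{eq_affine} is affine in $g$. Thus $f$ represents the individuals $f^{g_1},\ldots,f^{g_m}$ whenever $\sum_k\theta_kg_k=0$.

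\smallskip
\emph{Step 2: separating and steering the individuals.}
Let $J=[\bar\tau/3,2\bar\tau/3]$. Choose smooth functions $\beta,\psi,\chi$ with values in $[0,1]$ as follows:
\begin{itemize}
\item $\beta(\tau)$ has compact support in $(0,\bar\tau)$ and equals $1$ on $J$;
\item $\psi(\tau)$ equals $0$ to the left of $J$ and $1$ to the right of $J$;
\item $\chi(r)$ has compact support in $(-\bar r,\bar r)$ and equals $1$ on $[-\bar r/2,\bar r/2]$.
\end{itemize}
Pick distinct numbers $a_1,\ldots,a_m$ with $\sum_k\theta_ka_k=0$, so small that $|a_k|<\bar r/4$ and $\|a_k\beta'\chi\|_{C^1}\le\kappa'/2$. Pick smooth functions $\chi_1,\ldots,\chi_m$ with disjoint compact supports in $(-\bar r,\bar r)$ such that $\chi_j=1$ near $a_j$. Put
\begin{equation}\label{eq_c}
c_{jj}=1,\qquad c_{kj}=-\frac{\theta_j}{1-\theta_j}\quad(k\ne j),\qquad\text{so that}\qquad\sum_k\theta_kc_{kj}=0,
\end{equation}
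and define
\[
g_k(\tau,r)=a_k\,\beta'(\tau)\chi(r)+\psi'(\tau)\sum_{j=1}^mc_{kj}\,\varepsilon_j\,\chi_j(r).
\]
Then $\sum_k\theta_kg_k=0$. Choose $\bar\varepsilon\le\bar r/4$ so small that the second term has $C^1$ norm at most $\kappa'/2$ and that $\chi_j=1$ on $[a_j-\bar\varepsilon,a_j+\bar\varepsilon]$ for every $j$.

Let $\gamma_k=a_k\beta+\varepsilon_k\psi$. Outside $J$, we have $\psi'=0$ and $\chi(\gamma_k)=1$. On $J$, we have $\beta'=0$, $\chi_k(\gamma_k)=1$, and $\chi_j(\gamma_k)=0$ for $j\neq k$. In both cases $\gamma_k'=g_k(\tau,\gamma_k)$. Since $\gamma_k(0)=0$, this is the trajectory of the flow of $g_k$ starting at $0$. Lemma~\ref{lm_dual} now gives (a).
\end{proof}

Taking $\bar\tau<\tau(\p)$ and all $\varepsilon_k=\bar\varepsilon$, we see that no regular market demand is immune to the problem.

\begin{corollary}
Let $\p$ not be proportional to $\one$. Every regular consumer is the representative consumer of an economy with $\rho(\p)>1$.
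\end{corollary}

\subsection{Amplification}

Proposition~\ref{prop_local} moves individual $k$ to the representative consumer's indifference surface of level $\varepsilon_k$. The admissible size of $\varepsilon_k$ depends only on preferences near the initial budget. We can therefore fix these local preferences first, obtain $\bar\varepsilon$, and only then decide where the surfaces go.

We let the surfaces of levels $0,\varepsilon_1,\ldots,\varepsilon_m$ fan out and follow the indices $P_0,P_1,\ldots,P_m$. Indifference surfaces cannot cross, which is why the indices are assumed to be ordered. Appendix~\ref{app_anything} carries out this construction and completes the proof of Theorem~\ref{th_anything}.

\section{Normal goods}\label{sec_normal}

Indifference surfaces can fan out quickly only if some good is inferior. We now rule this out. Define
\[
\nu=\max_{S\subset\{1,\ldots,m\}}\theta(S)\big(1-\theta(S)\big)\le\frac14,\qquad
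B(L)=\nu L\big(e^{\ell-1}-\ell\big),\quad\text{where}\quad \ell=\frac{\ln L}{L-1}.
\]

\begin{theorem}\label{th_normal}
If $B(L)<1$, then $R_\nor(L)\le1/(1-B(L))$. This bound is asymptotically sharp for small price changes:
\begin{equation}\label{eq_small}
R_\nor(L)=1+\Big(\frac\nu8+o(1)\Big)(\ln L)^2\qquad\text{as }L\to1.
\end{equation}
Moreover, there are constants $c,C>0$, depending only on the income shares, such that
\begin{equation}\label{eq_order}
c\,\frac{(L-1)^2}{L}\le R_\nor(L)-1\le C\,\frac{(L-1)^2}{L}\qquad\text{for all }L>1.
\end{equation}
\end{theorem}

\begin{example}
For $L=2$, we have $B(2)\le\frac12\big(\frac2e-\ln2\big)<0.0214$. Suppose goods are normal and relative prices change by a factor of at most two. If the representative consumer would still prefer the new budget after its income was divided by $1.022$, at least one individual prefers the new budget too. For $L=1.1$, the required margin is about $0.03\%$.
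\end{example}

\begin{proof}[Proof of the upper bounds]
We use the notation of~\eqref{eq_path}. By normality, both $X_k$ and $w-qX_k=\langle\mathbf a,d_k\rangle$ are non-decreasing in $w$. Comparing the incomes $Y_k$ and $Y_0$, we get
\begin{equation}\label{eq_income}
Y_k'-\frac{(Y_k-Y_0)^+}{q}\le X_k(q,Y_0)\le Y_k'+\frac{(Y_0-Y_k)^+}{q}.
\end{equation}
Suppose $\rho(\p)>1$. We first replace the curves $Y_k$, $k\geq1$, with curves $Z_k$ that end at a common value $M$. Write $\bar Z=\sum_k\theta_kZ_k$.

\smallskip
\emph{Case 1: $M=\min_{k\ge1}Y_k(L)>Y_0(L)$.} Put $Z_k=\min\{Y_k,M\}$ and $D=\bar Z-Y_0$. The left inequality in~\eqref{eq_income} holds almost everywhere with $Z_k$ in place of $Y_k$. Indeed, where $Y_k<M$ nothing changes, and where $Y_k\ge M$ the new left-hand side is non-positive. Since $Y_0'=\sum_k\theta_kX_k(q,Y_0)$, we obtain
\[
qD'\le\sum_k\theta_k(Z_k-Y_0)^+\le D^++\sum_k\theta_k(Z_k-\bar Z)^+ .
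\]

\emph{Case 2: $M=\max_{k\ge1}Y_k(L)<Y_0(L)$.} Put $Z_k=(1-\lambda_k)Y_k+\lambda_kq$, where $\lambda_k\in[0,1]$ is chosen so that $Z_k(L)=M$. Let $D=Y_0-\bar Z$. Since $Y_k'\le Y_k/q$ and $Y_k\le q$,
\[
Z_k'-Y_k'=\lambda_k(1-Y_k')\ge\frac{Z_k-Y_k}{q}\ge0.
\]
Hence the right inequality in~\eqref{eq_income} holds with $Z_k$ in place of $Y_k$. This gives
\[
qD'\le\sum_k\theta_k(Y_0-Z_k)^+\le D^++\sum_k\theta_k(\bar Z-Z_k)^+ .
\]

The final sums in the two cases are given by the same quantity, because $\sum_k\theta_k(Z_k-\bar Z)=0$. We bound it next. In both cases, $Z_k$ is concave and non-decreasing, with $Z_k(1)=1$, $Z_k(L)=M$, and $Z_k\le q$. So all the values $Z_k(q)$ lie in an interval of length
\[
\Delta(q)=\min\{q,M\}-1-\frac{M-1}{L-1}\,(q-1).
\]
Let $S=\{k:Z_k(q)>\bar Z(q)\}$. If $S$ is non-empty, the sum equals $\theta(S)(1-\theta(S))$ times the difference between the weighted means of $Z_k(q)$ over $S$ and over its complement. Thus the sum is at most $\nu\Delta(q)$.

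It follows that $(D^+/q)'\le\nu\Delta/q^2$ almost everywhere. Since $D(1)=0$,
\[
|M-Y_0(L)|=D(L)\le\nu L\int_1^L\frac{\Delta(q)}{q^2}\dd q=\nu L\big(\ln M-\ell(M-1)\big)\le B(L)\,M .
\]
The last step is the inequality $1+\ln z\le z$ with $z=Me^{\ell-1}$. Hence $\rho\le1/(1-B)$ in Case~1, and $\rho\le1+B\le1/(1-B)$ in Case~2.

As $L\to1$, we have $\ell=1-\frac12\ln L+O((\ln L)^2)$, so $B(L)=\frac\nu8(\ln L)^2+O((\ln L)^3)$. This gives the upper bound in~\eqref{eq_small}, and the one in~\eqref{eq_order} for $L$ near $1$. For $L$ bounded away from $1$, the latter follows from $\rho\le L$.
\end{proof}

The lower bounds are proved in Appendix~\ref{app_normal}. For small $L$, the proof above suggests the worst economy. It has two groups. One follows the curve $\min\{q,M\}$ and spends marginal income on the good whose price rises. The other follows the straight line from $(1,1)$ to $(L,M)$ and spends marginal income on the remaining good.

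For large $L$, we start from the small gap created by Proposition~\ref{prop_local}. Beyond some price, the representative consumer almost stops buying the expensive good. The individuals, who are slightly richer, keep buying a fixed quantity of it. Their compensation then grows linearly in $L$.

\section{Homothetic market demand}\label{sec_homothetic}

Normality of individual demands cannot be checked from market data. Homotheticity of market demand can. Normalize $\min_ip_i=1$ and write $I_k(\p)=L^{\alpha_k}$. For homothetic \emph{individuals}, Example~\ref{ex_homothetic} gives the equation $\alpha_0=\sum_k\theta_k\alpha_k$. If only the \emph{market} is homothetic, this equation is replaced by the polytope
\[
\mathcal A=\Big\{\boldsymbol\alpha\in[0,1]^{m+1}\ :\ \theta_k\alpha_k\le\alpha_0\le1-\theta_k(1-\alpha_k)\ \text{ for }k=1,\ldots,m\Big\}.
\]

\begin{theorem}\label{th_homothetic}
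If the representative consumer is homothetic, then $(\alpha_0,\ldots,\alpha_m)\in\mathcal A$. Conversely, fix a point of $\mathcal A$ and $\eta>0$. For every sufficiently large $L$, there is an economy with normal goods and Cobb-Douglas market demand whose exponents are within $\eta$ of this point.
\end{theorem}

\begin{proof}[Proof of the first statement]
Let $s_k(q,w)=qX_k(q,w)/w$. By~\eqref{eq_path}, we have $s_k\in[0,1]$, $s_0=\sum_k\theta_ks_k$, and $\mathrm d\ln Y_k/\mathrm d\ln q=s_k(q,Y_k)$. By homotheticity, $s_0$ does not depend on $w$, so we may evaluate it at $w=Y_k(q)$. This gives
\[
\theta_ks_k(q,Y_k)\le s_0(q)\le1-\theta_k\big(1-s_k(q,Y_k)\big).
\]
Integrating with respect to $\ln q$ proves the claim.
\end{proof}

The converse is proved in Appendix~\ref{app_homothetic}. The idea is that over a wide range of prices, budget shares can vary slowly. The Slutsky and normality conditions are then slack. The steering argument of Proposition~\ref{prop_local} is limited only by the requirement that shares lie between $0$ and $1$, and this requirement defines $\mathcal A$.

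\begin{corollary}
Let $\theta^*=\max_k\theta_k$. Then $R_\homo(L)\le L^{1-\theta^*}$, and $R_\homo(L)=L^{1-\theta^*-o(1)}$ as $L\to\infty$. The same holds if goods are required to be normal and market demand to be Cobb-Douglas.
\end{corollary}

\begin{proof}
For an individual $k$ with share $\theta^*$, the inequalities defining $\mathcal A$ imply $|\alpha_k-\alpha_0|\le1-\theta^*$. This gives the upper bound. For the lower bound, apply Theorem~\ref{th_homothetic} to the point $(\theta^*,1,\ldots,1)\in\mathcal A$.
\end{proof}

With $m$ individuals of equal income, the exponent is $1-1/m$. In a large population, Cobb-Douglas market demand thus barely improves on the trivial exponent.

\appendix

\section{Duality basics}\label{app_duality}

\begin{proof}[Proof of Lemma~\ref{lm_dual}]
Let $E=\exp f$. As a function of $\p$, it is positive, homogeneous of degree one, and quasi-concave. Hence it is concave and non-decreasing. Define
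\[
\mathcal U_r=\big\{\x\in\R^n_+:\langle\p,\x\rangle\ge E(\p,r)\text{ for all }\p\big\},\qquad U(\x)=\exp\sup\{r:\x\in\mathcal U_r\},
\]
with $U(\x)=0$ if there is no such $r$. The function $U$ is finite because $E(\one,r)\to\infty$ as $r\to\infty$. The sets $\{U\ge e^r\}=\mathcal U_r$ are closed, convex, and upward closed. So $U$ is upper semicontinuous, quasi-concave, and non-decreasing.

Let $0<c\le\partial_rf\le C$. For $h>0$, we have $e^{-ch}\,\mathcal U_r\subset\mathcal U_{r-h}$ and $e^{Ch}\,\mathcal U_r\subset\mathcal U_{r+h}$. If $\x^j\to\x$, then eventually $\x^j\ge e^{-ch}\x$, so the first inclusion gives lower semicontinuity. The second gives local non-satiation where $U>0$. Where $U=0$, note that for $\delta>0$ the bundle $\x+\delta\one$ lies in $\mathcal U_r$ for sufficiently negative $r$, since $E(\p,r)\le E(\one,r)\max_ip_i$.

By concavity and Euler's identity, $\nabla_\p E(\p,r)$ lies in $\mathcal U_r$ and costs $E(\p,r)$. Any bundle in $\mathcal U_r$ with this cost is a supergradient of $E(\cdot,r)$ at $\p$, so it equals the gradient. Thus $E(\p,r)$ is the least cost of reaching utility $e^r$, and the cheapest bundle is unique. At the budget $(\p,w)$, no bundle in $\mathcal U_r$ with $r>v$ is affordable. Demand is therefore $\nabla_\p E(\p,v)=w\nabla_\p f(\p,v)$. Finally, $f(\one,0)=0$ means that $v(\one,1)=0$, so $I(\p)=E(\p,0)$.
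\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm_two}]
Let $F(t,r)$ solve $\partial_tF=s(t,F)$ with $F(0,r)=r$, and put $f(\p,r)=\ln p_2+F(\ln(p_1/p_2),r)$. Since $\partial_ys$ has compact support, $\partial_rF=\exp\int_0^t\partial_ys$ lies between two positive constants. The second derivative of $q\mapsto\exp F(\ln q,r)$ is
\[
q^{-2}e^{F}\big(\partial_ts+s\,\partial_ys+s^2-s\big)\le0 .
\]
Hence the homogeneous function $\exp f$ is concave in $\p$, and so is $f$. Thus $f$ is admissible, and both claims follow from Lemma~\ref{lm_dual}.
\end{proof}

\section{Proofs}

\subsection{Proof of Theorem~\ref{th_anything}}\label{app_anything}

It suffices to obtain the bound $4\eta$ on the indices and the bound $2\eta$ on differences of shares. We may assume that $\one\in Q$.

\paragraph{Smoothing.} For $\delta\in(0,1)$, let $\widetilde P_k(\p)=(1-\delta)P_k(\p)+\frac\delta n\sum_ip_i$. Let $\omega_\delta$ be a smooth probability density supported in $[-\delta,\delta]^n$. Define
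\[
h_k(\p)=(1-\delta)\int\ln\widetilde P_k\big(p_1e^{z_1},\ldots,p_ne^{z_n}\big)\,\omega_\delta(\mathbf z)\dd\mathbf z+\frac\delta n\sum_i\ln p_i-c_\delta .
\]
The integral is a convolution in the logarithms of prices, so it is smooth. It is also an average of concave functions of $\p$. Thus $h_k$ is smooth, has negative definite Hessian, and satisfies $h_k(\lambda\p)=h_k(\p)+\ln\lambda$.

The functions $h_k$ are ordered in the same way as the $P_k$. Their differences are bounded, because $\frac\delta n\sum_ip_i\le\widetilde P_k(\p)\le\sum_ip_i$. List them as $h_{(0)}\le\cdots\le h_{(m)}$, let $j(k)$ be the position of $h_k$ in this list, and write $G=h_{(m)}$. Choose the common constant $c_\delta$ so that $G(\one)=0$.

As $\delta\to0$, we have $h_k\to\ln P_k$ uniformly on $Q$. Fix $\delta$ such that $|h_k-\ln P_k|<\eta$ on $Q$ for all $k$. In particular, $G(\one)-h_{(0)}(\one)<\eta$.

\paragraph{Preferences near the initial budget.} Choose $\bar\tau>0$ and $\bar r\in(0,\eta]$ so small that
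\begin{equation}\label{eq_near}
G(\p)-h_{(0)}(\p)\le\eta\quad\text{whenever }\tau(\p)\le\bar\tau,
\end{equation}
and that $\|e^{-r-G(\p)}\p-\one\|\le\eta$ on $K$. Let $\bar\varepsilon\le\bar r$ be given by Proposition~\ref{prop_local} for the function $r+G(\p)$ and $\kappa=\eta$. Put
\[
r_j=\frac{j-j(0)}{m}\,\bar\varepsilon\quad(j=0,\ldots,m),\qquad \varepsilon_k=r_{j(k)} .
\]
Note that $\varepsilon_0=0$ and $|\varepsilon_k|\le\bar\varepsilon$.

\paragraph{The representative consumer.} For $j=1,\ldots,m$, let $\psi_j$ be smooth and non-decreasing, equal to $0$ on $(-\infty,r_{j-1}]$ and to $1$ on $[r_j,\infty)$. Define
\[
h(\p,r)=h_{(0)}(\p)+\sum_{j=1}^m\psi_j(r)\big(h_{(j)}(\p)-h_{(j-1)}(\p)\big).
\]
For each $r$, this is a convex combination of two neighboring functions in the list. The derivative $\partial_rh$ is non-negative and bounded, and $h(\cdot,\varepsilon_k)=h_k$.

Let $\phi$ be a smooth convex function with $\phi(z)=0$ for $z\le\eta$ and $\phi(z)=z-2\eta$ for $z\ge3\eta$. Then $0\le\phi'\le1$, and $z-2\eta\le\phi(z)\le z$ for $z\ge0$. Put
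\[
f(\p,r)=r+G(\p)-\phi\big(G(\p)-h(\p,r)\big).
\]
The Hessian of $f$ in $\p$ is
\[
(1-\phi')\nabla^2G+\phi'\,\nabla^2h-\phi''\,(\nabla G-\nabla h)(\nabla G-\nabla h)^{\top},
\]
which is negative definite. The derivative $\partial_rf=1+\phi'\partial_rh$ is bounded and at least $1$. Since $G-h$ is homogeneous of degree zero, $f$ has the required homogeneity. So $f$ is regular.

By~\eqref{eq_near}, $f=r+G$ whenever $\tau(\p)\le\bar\tau$. In particular, $f(\one,0)=0$, and Proposition~\ref{prop_local} applies to $f$ with the same $\bar\varepsilon$. Consider the economy it provides for $\varepsilon_1,\ldots,\varepsilon_m$.

\paragraph{The indices.} Put $\gamma_0=0$, so that $\ln I_k(\p)=f(\p,\gamma_k(\tau(\p)))$ for all $k\ge0$. If $\tau(\p)\ge\bar\tau$, then
\[
\ln I_k=\varepsilon_k+G-\phi(G-h_k)\in\big[h_k+\varepsilon_k,\ h_k+\varepsilon_k+2\eta\big].
\]
If $\tau(\p)\le\bar\tau$, then $\ln I_k=\gamma_k+G$, and $0\le G-h_k\le\eta$. In both cases $|\ln I_k-h_k|\le3\eta$. Hence $|\ln I_k-\ln P_k|\le4\eta$ on $Q$.

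By Proposition~\ref{prop_local}(b), all budget shares are within $\eta$ of those of consumer $0$, and they coincide unless $(\p,v)\in K$. In that case $w=e^{v+G(\p)}$, so $\|\p/w-\one\|\le\eta$. \qed

\subsection{Lower bounds in Theorem~\ref{th_normal}}\label{app_normal}

Throughout, $n=2$ and $\p=(L,1)$.

\paragraph{Small price changes.} Let $S$ attain the maximum defining $\nu$, and put $\beta=\theta(S)$. Individuals in $S$ have type $+$, and the others have type $-$. A bar denotes the average over the two types with weights $\beta$ and $1-\beta$.

Fix $\mu\in(0,1)$, $c_\pm\in(0,\frac12)$, and $N>0$. Define
\[
\sigma_\pm(u)=\tfrac12-c_\pm\tanh\big(N(u-\tfrac12)\big),\qquad Z_\pm(u)=\int_0^u\sigma_\pm,\qquad W=Z_+-Z_- .
\]
Then $\sigma_\pm'<0$, $Z_\pm(1)=\frac12$, and $\sigma_\pm\in[c_0,1-c_0]$ for some $c_0>0$.

Let $\zeta$ be smooth with compact support, with $\zeta(z)=z$ on $[-1,1]$ and $-c_0\le\zeta'\le1$. Let $\chi$ be smooth with compact support and values in $[0,1]$, equal to $1$ on $[0,1]$. Put
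\begin{align*}
g_+(u,z)&=\mu\,\chi(u)\big(1-\sigma_+(u)\big)\,\zeta\big(z-Z_+(u)\big),\\
g_-(u,z)&=-\mu\,\chi(u)\,\sigma_-(u)\,\zeta\big(z-Z_-(u)\big).
\end{align*}
With $\delta=\ln L$, define the budget shares
\[
s_\pm(t,y)=\sigma_\pm(t/\delta)+\delta\,g_\pm(t/\delta,y/\delta),\qquad s_0=\beta s_++(1-\beta)s_- .
\]

We check that these shares define an economy with normal goods when $\delta$ is small. We have $s_\pm=\sigma_\pm+O(\delta)\in(0,1)$ and
\[
-\mu\sigma_\pm\le\partial_ys_\pm=\partial_zg_\pm\le\mu(1-\sigma_\pm).
\]
Since $\mu<1$, condition~\eqref{eq_normal} holds. Next, let $s$ be any of $s_+,s_-,s_0$. Suppose $(t/\delta,y/\delta)$ lies in the compact union of the supports of $g_\pm$. There $\sigma'_\pm$ are negative and bounded away from zero. So $\partial_ts$ is at most a negative multiple of $1/\delta$, while $\partial_ys=O(1)$. At all other points, $\partial_ts<0$ and $\partial_ys=0$. Thus~\eqref{eq_slutsky} holds, and Lemma~\ref{lm_two} applies to all three functions.

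Since $\zeta(0)=0$, the curve $y(t)=\delta Z_\pm(t/\delta)$ solves $y'=s_\pm(t,y)$. Hence $\ln I_k=\delta/2$ for every individual. For the representative consumer, $\ln I_0=\delta z(1)$, where $z'=\bar\sigma(u)+\delta\bar g(u,z)$ and $z(0)=0$. Therefore $z=\bar Z+O(\delta)$ on $[0,1]$, and
\[
z(1)=\frac12+\delta\int_0^1\bar g\big(u,\bar Z(u)\big)\dd u+O(\delta^2).
\]
On $[0,1]$, we have $|W|\le1$, $\bar Z-Z_+=-(1-\beta)W$, and $\bar Z-Z_-=\beta W$. It follows that
\[
\bar g(u,\bar Z)=-\mu\beta(1-\beta)\,W\,(1-\sigma_++\sigma_-)=-\mu\nu\,W(1-W').
\]
As $W(0)=W(1)=0$, the term $WW'$ integrates to zero. We conclude that
\[
\ln\rho\ge\mu\nu\,\delta^2\int_0^1W(u)\dd u-O(\delta^3).
\]
Now let $\mu\to1$, $c_+\to\frac12$, $c_-\to0$, and $N\to\infty$. Then $W(u)\to\frac12\min\{u,1-u\}$ uniformly on $[0,1]$, and the integral tends to $\frac18$. Hence $\liminf_{L\to1}(R_\nor(L)-1)/(\ln L)^2\ge\nu/8$, which completes the proof of~\eqref{eq_small}.

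\paragraph{Intermediate price changes.} Fix $L_1>1$. Apply Proposition~\ref{prop_local} to the Cobb-Douglas consumer
\[
f_{\mathrm{CD}}(\p,r)=r+\tfrac12(\ln p_1+\ln p_2)
\]
with $\bar\tau=\tau(L_1,1)$, $\bar r=1$, $\kappa=\frac18$, and all $\varepsilon_k=\bar\varepsilon$. By part (b), individual shares lie in $[\frac38,\frac58]$ and $|\partial_ys_k|\le\frac18$, so goods are normal. By part (a), $R_\nor(L)\ge e^{\bar\varepsilon}>1$ for all $L\ge L_1$.

\paragraph{Large price changes.} Let $\bar\varepsilon$ be the number just obtained for $L_1=2$, and let $L\ge2$. We modify $f_{\mathrm{CD}}$ only where $p_1/p_2>2$.

Let $A^*$ be a smooth concave function on $(0,\infty)$ that equals $\sqrt q$ on $(0,2]$ and has slope at least $\frac14$ everywhere. Let $\psi$ be smooth and non-decreasing, equal to $0$ for $q\le2$ and to $1$ for $q\ge3$. Define $A$ by $A(q)=\sqrt q$ on $(0,2]$ and
\[
A'=(1-\psi)(A^*)'+\frac{\psi}{4L}.
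\]
Then $A$ is concave and increasing, and
\[
A\le A^*\le2LA,\qquad A(L)\le3,\qquad A^*(L)\ge L/4 .
\]
Let $\xi(r)=0$ for $r\le0$ and $\xi(r)=\int_0^re^{-1/z}\dd z$ for $r>0$. Both $\xi$ and $e^r-\xi$ are smooth, non-negative, and non-decreasing. Define
\[
E(\p,r)=\big(e^r-\xi(r)\big)\,p_2A(p_1/p_2)+\xi(r)\,p_2A^*(p_1/p_2),\qquad f=\ln E .
\]
The function $E$ is concave and homogeneous of degree one in $\p$. Both $E$ and $\partial_rE$ lie between $e^rp_2A$ and $e^rp_2A^*$, so $f$ is admissible. The compensated demand $\nabla_\p E$ is a combination of two non-negative vectors with coefficients non-decreasing in $r$. Hence both goods are normal for $f$.

Since $f=f_{\mathrm{CD}}$ on $K$, Proposition~\ref{prop_local} applies with the same $\bar\varepsilon$, which does not depend on $L$. Take all $\varepsilon_k=\bar\varepsilon$. The individuals satisfy~\eqref{eq_normal} on $K$ as before, and elsewhere their demands coincide with that of $f$. For every $k\geq1$,
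\[
\frac{I_k(L,1)}{I_0(L,1)}=\frac{E\big((L,1),\bar\varepsilon\big)}{A(L)}\ge\xi(\bar\varepsilon)\,\frac{A^*(L)}{A(L)}\ge\frac{\xi(\bar\varepsilon)}{12}\,L .
\]

The three constructions give the lower bound in~\eqref{eq_order} near $1$, on compact subsets of $(1,\infty)$, and near infinity, respectively. \qed

\subsection{The converse in Theorem~\ref{th_homothetic}}\label{app_homothetic}

Let $n=2$ and $\p=(L,1)$. The polytope $\mathcal A$ has the interior point $(\frac12,\ldots,\frac12)$, so its interior is dense in it. We may therefore assume that $\boldsymbol\alpha$ is interior and that $\alpha_1,\ldots,\alpha_m$ are distinct. Put $b_k=\alpha_k-\alpha_0$ and $\bar b=\sum_k\theta_kb_k$.

Fix a small $\varepsilon>0$ and choose two smooth functions on $\R$. The function $\psi_1$ equals $0$ for $u\le0$ and $1$ for $u\ge\varepsilon$, and it is non-decreasing. The function $\psi_2$ vanishes for $u\le\varepsilon$, its derivative has values in $[0,1]$ and support in $(\varepsilon,1)$, and $\psi_2(1)\ge1-2\varepsilon$. For a small $\delta>0$, define
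\[
\gamma_k(u)=\delta(b_k-\bar b)\psi_1(u)+b_k\psi_2(u).
\]
For $u\ge\varepsilon$ and $k\ne j$, we have $|\gamma_k-\gamma_j|=|b_k-b_j|(\delta+\psi_2)\ge\delta|b_k-b_j|$.

Let $\chi$ and $\chi_0$ be smooth, compactly supported functions with values in $[0,1]$, such that $\chi=1$ on $[-1,1]$ and $\chi_0(0)=1$. Take the support of $\chi_0$ so short that, for each $u\ge\varepsilon$, the functions $z\mapsto\chi_0(z-\gamma_j(u))$ have disjoint supports. With the coefficients $c_{kj}$ from~\eqref{eq_c}, put
\[
g_k(u,z)=\delta(b_k-\bar b)\,\psi_1'(u)\chi(z)+\psi_2'(u)\sum_{j=1}^mc_{kj}\,b_j\,\chi_0\big(z-\gamma_j(u)\big).
\]
These functions have compact support. They satisfy $\sum_k\theta_kg_k=0$ and $\gamma_k'=g_k(u,\gamma_k)$.

We claim that $\alpha_0+g_k$ takes values in a compact subset of $(0,1)$. For $u\le\varepsilon$, this holds once $\delta$ is small enough. For $u\ge\varepsilon$, at most one term of the sum is non-zero, say the $j$th. Then $\alpha_0+g_k$ lies between $\alpha_0$ and $\alpha_0+c_{kj}b_j$. The latter number equals $\alpha_j$ if $k=j$, and $(\alpha_0-\theta_j\alpha_j)/(1-\theta_j)$ otherwise. Both lie in $(0,1)$, since $\boldsymbol\alpha$ is interior to $\mathcal A$.

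Now let $T=\ln L$ and define
\[
s_k(t,y)=\alpha_0+g_k\Big(\frac tT,\ \frac{y-\alpha_0t}{T}\Big).
\]
These shares stay in a fixed compact subset of $(0,1)$, and their first derivatives are $O(1/T)$. For large $L$, conditions~\eqref{eq_normal} and~\eqref{eq_slutsky} therefore hold. By Lemma~\ref{lm_two}, the $s_k$ are the shares of consumers for whom both goods are normal. Since $\sum_k\theta_ks_k=\alpha_0$, market demand is Cobb-Douglas and $I_0=L^{\alpha_0}$.

Finally, the curve $y(t)=\alpha_0t+T\gamma_k(t/T)$ solves $y'=s_k(t,y)$ with $y(0)=0$. Hence
\[
\frac{\ln I_k}{\ln L}=\alpha_0+\gamma_k(1)=\alpha_0+\delta(b_k-\bar b)+b_k\psi_2(1),
\]
which differs from $\alpha_k$ by at most $2\delta+2\varepsilon$. Choosing $\varepsilon$ and then $\delta$ small enough completes the proof. \qed

\end{document}
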